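\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aff}{{\rm Aff}^+(X,u)}
\newcommand{\Ker}{{\rm Ker}(D)}

\title[Holomorphic sections of Veech holomorphic families]
{Holomorphic sections of Veech holomorphic families and fixed points
of one affine map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Veech holomorphic family of Riemann surfaces of type $(g,n)$
over a base of type $(p,k)$ has at most $71(3g-3+n)(2p-2+k)$ holomorphic
sections which extend over the cone points. The proof counts the fixed points
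of a single affine map, and needs no simple Jenkins--Strebel direction.
The extension property is also used in Shinomiya's proof of his larger bound.
We show by an example that it is not automatic.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic family $(M,\pi,B)$ of Riemann surfaces of type $(g,n)$ attaches
to each point of a Riemann surface $B$ a fiber of genus $g$ with $n$ punctures,
varying holomorphically. When the family is given by an equation over a function
field, its holomorphic sections are the solutions of that equation. Imayoshi and
Shiga \cite{IS88} proved that a locally non-trivial family over a base of finite
type has finitely many sections. Throughout the paper we set $\xi=3g-3+n$ and
assume $\xi>0$.

Shinomiya \cite{Shi14a} studied the families defined by a flat surface $(X,u)$
and its Veech group $\Gamma$. Their base $B$ is the orbifold $\HH/\Gamma$ with
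its cone points removed. If $B$ has type $(p,k)$ and $(X,u)$ has a simple
Jenkins--Strebel direction, his Theorem 7.1 bounds the number of holomorphic
sections by
\begin{equation}\label{old}
32\pi(2p-2+k)\,\xi^2(\xi+1)-2g+2 .
\end{equation}
In \cite{Shi14b} he dropped the hypothesis on directions, with a bound
exponential in $\xi$. Both proofs pass to a finite quotient of $X$, locate the
circles on which a parabolic affine map has fixed points, and intersect them with
their images under a second affine map. This requires estimates for the moduli
of cylinders and for the degree of the quotient map.

We use one hyperbolic affine map instead. The Veech group contains a hyperbolic
element whose larger eigenvalue $\lambda$ is less than ${\rm Area}(\HH/\Gamma)+3$.
The surface can be cut into at most $2\xi+1$ rectangles along the eigendirections,
and each rectangle contains at most $2\lambda+4$ fixed points. This gives the bound
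$71\,\xi\,(2p-2+k)$, which is smaller than \eqref{old} in all cases and needs no
hypothesis on directions (Theorem \ref{main}).

One qualification is needed. The argument of \cite{Shi14a} asserts that every
section extends over the cone points, after passing to the finite quotient.
It deduces that every section is flat, that is, given by a single point of $X$
(Corollary 5.5 there), and it then counts flat sections only. Both assertions
fail in general: Example \ref{counter} satisfies the hypotheses for \eqref{old}
and has a holomorphic section which is not flat. We therefore state the extension
property as a hypothesis. It holds for every flat section, so we count all the
sections that \cite{Shi14a} counts. It holds for all holomorphic sections in
the cases of Proposition \ref{auto}, in particular when $\Gamma$ is torsion-free.
We do not prove \eqref{old} for a count that includes non-extending sections.
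The arguments of \cite{Shi14a,Shi14b} do not prove this either, and we do not know
whether it is true.

Sections \ref{prelim} and \ref{flat} recall the classical results that we use and
the construction of the families. Section \ref{sections} shows that extending
sections are flat. The argument there is a shortened form of the one in
\cite{Shi14a}, in the tradition of Hubbard and of Earle and Kra \cite{Hub76,EK76};
see also \cite{Mol06,Api20} on sections and periodic points.
Section \ref{bound} proves the upper bound.

\section{Preliminaries}\label{prelim}

Let $X$ be a Riemann surface of type $(g,n)$.

\subsection{Teichm\"uller spaces}
We give the Teichm\"uller space $T(X)$ the distance $\inf\log K(w)$, where $K(w)$
is the dilatation and $w$ runs over the quasiconformal maps compatible with the
markings. We give $\HH$ the metric $d_\HH$ of curvature $-1$. A holomorphic family
over a simply connected base, with one fiber identified with $X$, defines a
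holomorphic map from the base to $T(X)$, called its representation. See
\cite{Hub06,IT92} for this and for the next theorem.

\begin{theorem}[Teichm\"uller]\label{teich}
Every homotopy class of quasiconformal maps from $X$ onto a Riemann surface
contains a map of least dilatation. If the class contains a map with Beltrami
coefficient $\mu|q|/q$, where $q\ne0$ is an integrable holomorphic quadratic
differential and $\mu$ is a constant with $|\mu|<1$, then this is its only map
of least dilatation.
\end{theorem}

\begin{theorem}[\cite{Roy71,EK74}]\label{royden}
A holomorphic map $\HH\to T(X)$ does not increase distances.
\end{theorem}

\subsection{Removable singularities}
The following facts are needed only for Proposition \ref{auto}.
The Bers fiber space, which is the universal cover of the universal family over
$T(X)$, is biholomorphic to the bounded domain $T(X-\{{\rm point}\})$ \cite{Ber73}.
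A manifold covered by a submanifold of a bounded domain is Kobayashi hyperbolic
\cite{Kob05}.

\begin{theorem}[\cite{Kwa69}]\label{kwack}
Let $f$ be a holomorphic map from the punctured disk to a Kobayashi hyperbolic
manifold $W$. If $f(t_j)$ converges in $W$ for some sequence $t_j\to0$, then $f$
extends holomorphically over $0$.
\end{theorem}

\section{Flat surfaces and Veech holomorphic families}\label{flat}

Let $q\neq0$ be an integrable holomorphic quadratic differential on $X$, and let
$C$ be the set of zeros of $q$ and punctures of $X$. The charts $x+iy=\int\sqrt q$
on $X-C$ form a flat structure $u$. A \emph{separatrix} is a straight trajectory
issuing from a point of $C$. If it also ends in $C$, it is a \emph{saddle connection}.

The orders of $q$ at the points of $C$ are at least $-1$ and add up to $4g-4$.
Hence $q$ has at most $4g-4+n$ zeros in $X$. A point of order $r$ emits $r+2$
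vertical separatrices. If $m$ denotes their total number, then
\begin{equation}\label{count}
\sharp(C\cap X)\le 4g-4+n\le2\xi,\qquad m=4g-4+2\,\sharp C\le4\xi .
\end{equation}
Note that $C$ is not empty, because $\xi>0$.

\begin{theorem}[{\cite[\S11]{Str84}}]\label{dense}
If there is no saddle connection in a given direction, then every ray in that
direction which does not end in $C$ is dense.
\end{theorem}

Let $\Aff$ be the group of orientation-preserving homeomorphisms which preserve $C$
and are affine in the charts of $u$. The derivative
$D:\Aff\to{\rm PSL}(2,\mathbb R)$ has finite kernel, and its image $\Gamma$ is the
\emph{Veech group}. It is discrete and never cocompact \cite{Vee89}. We assume
that $\Gamma$ is a lattice, so it contains a parabolic element.

For $t\in\HH$, let $X_t$ be the surface $X$ with the complex structure given by
the charts $x+ty$. The identity map $X=X_i\to X_t$ has Beltrami coefficient
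$\frac{i-t}{i+t}\frac{|q|}{q}$, and the logarithm of its dilatation is $d_\HH(i,t)$.
These surfaces form a Teichm\"uller disk in $T(X)$. We write the universal
family over this disk as
\[
\widehat M=\HH\times X ,
\]
with holomorphic coordinates $(t,x+ty)$ away from $C$. An element
$\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $\Gamma$ acts on
$\HH$ by $t\mapsto(at-b)/(-ct+d)$; this change of signs does not affect traces.
Then $h\in\Aff$ acts holomorphically on $\widehat M$ by
$(t,z)\mapsto(D(h)t,h(z))$. See \cite{Vee89,EG97}.

Let $\HH^*$ be the complement of the elliptic fixed points of $\Gamma$, let
$B=\HH^*/\Gamma$, and let $\rho:\widetilde B\to\HH^*$ be the universal covering.
If $B$ has type $(p,k)$, the Gauss--Bonnet formula gives
\begin{equation}\label{area}
0<{\rm Area}(\HH/\Gamma)\le2\pi(2p-2+k).
\end{equation}

\begin{definition}[Veech holomorphic family]
Let $\chi:\pi_1(B)\to\Aff$ be any homomorphism such that $D\circ\chi$ is the
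natural surjection $\pi_1(B)\to\Gamma$. Give $\widetilde B\times X$ the complex
structure pulled back from $\widehat M$, and let $M$ be its quotient by the action
$\gamma(\tau,z)=(\gamma\tau,\chi(\gamma)z)$. With the projection $\pi:M\to B$,
the triple $(M,\pi,B)$ is the \emph{Veech holomorphic family} with monodromy $\chi$.
\end{definition}

\section{Holomorphic sections}\label{sections}

A holomorphic section of $(M,\pi,B)$ is the same as a map $\sigma:\widetilde B\to X$
such that $\tau\mapsto(\rho(\tau),\sigma(\tau))\in\widehat M$ is holomorphic and
\begin{equation}\label{equiv}
\sigma(\gamma\tau)=\chi(\gamma)\sigma(\tau)\qquad(\gamma\in\pi_1(B)).
\end{equation}

\begin{definition}[Flat sections, extending sections]
The section is \emph{flat} if $\sigma$ is constant. It \emph{extends over the cone
points} if $\sigma=\hat\sigma\circ\rho$, where $t\mapsto(t,\hat\sigma(t))$ is a
holomorphic section of $\widehat M$ over all of $\HH$.
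\end{definition}

Flat sections clearly extend. The converse is the following theorem, whose proof
does not use the assumption that $\Gamma$ is a lattice.

\begin{theorem}\label{rigid}
If $t\mapsto(t,\hat\sigma(t))$ is a holomorphic section of $\widehat M\to\HH$,
then $\hat\sigma$ is constant.
\end{theorem}

\begin{proof}
Set $z=\hat\sigma(i)$. Removing the section leaves a holomorphic family of type
$(g,n+1)$ over $\HH$. Its representation in $T(X-\{z\})$ sends $i$ to the base
point. It sends $t$ to $X_t-\{\hat\sigma(t)\}$, marked by a map which is homotopic
to the identity once $z$ is filled in. By Theorems \ref{royden} and \ref{teich},
there is a quasiconformal map $w:X\to X_t$, homotopic to the identity, with
\[
w(z)=\hat\sigma(t),\qquad \log K(w)\le d_\HH(i,t)=\log K({\rm id}:X\to X_t).
\]
The uniqueness part of Theorem \ref{teich} gives $w={\rm id}$. Hence $\hat\sigma(t)=z$.
\end{proof}

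\begin{proposition}\label{auto}
Every holomorphic section of $(M,\pi,B)$ extends over the cone points in each of
the following cases:
\begin{enumerate}
\item[(a)] $\Gamma$ is torsion-free;
\item[(b)] $n=0$ and $\chi$ factors through $\Gamma$, as it does if $\Ker$ is trivial;
\item[(c)] $X/\Ker$ is closed of genus at least $2$, and $q$ descends to it without poles.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a) we have $\widetilde B=\HH$, and there is nothing to prove. Put $Y=X$
in case (b) and $Y=X/\Ker$ in case (c), and let $\widehat M_Y\to\HH$ be the family
defined by the flat structure of $Y$. By \eqref{equiv}, $\sigma$ descends to a
holomorphic section of $\widehat M_Y$ over $\HH^*$. The manifold $\widehat M_Y$ is
proper over $\HH$. It is Kobayashi hyperbolic, being covered by a submanifold of
the Bers fiber space. So this section extends to $\HH$ by Theorem \ref{kwack},
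and it is constant by Theorem \ref{rigid}. As $X\to Y$ has finite fibers, $\sigma$
is constant.
\end{proof}

The next example shows that some hypothesis is necessary. It is not used in the
proof of the upper bound.

\begin{example}\label{counter}
Let $E=\mathbb C/\mathbb Z[i]$ and $P=1/3\in E$. Remove $\pm P$ and the four
$2$-torsion points from $E$, divide by $\pm1$, and take $q=dz^2$. The result $X$
has type $(0,5)$, and its horizontal direction has a single cylinder.

An affine map of $X$ permutes the four poles and fixes the fifth puncture. It
therefore lifts to $z\mapsto Az+v$ with $A\in{\rm SL}(2,\mathbb Z)$, $2v=0$ and
$AP+v=\pm P$. The last equation gives $3v=0$, so $v=0$ and $A\in\Gamma_0(3)$.
Thus $\Ker$ is trivial and $\Aff=\Gamma=\Gamma_0(3)/\{\pm1\}$. For
$A=\left(\begin{smallmatrix}1&-1\\3&-2\end{smallmatrix}\right)$ we have
$\det(A-1)=3$ and $\det(A+1)=1$. Hence the only solutions of $Az=\pm z$ in $E$ are
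$0$ and $\pm P$, which were removed. So $\Aff$ fixes no point of $X$, and there
is no flat section.

The base $B$ parametrizes the pairs of an elliptic curve and a subgroup of order $3$
whose only automorphisms are $\pm1$. Each such pair is isomorphic to exactly one of
\[
y^2+xy+by=x^3\ \text{ with }\ \langle(0,0)\rangle,\qquad b\in B=\mathbb C-\{0,1/27\}.
\]
Dividing by $\pm1$, we obtain
\[
M=\bigl\{(b,x)\in B\times\mathbb C:\ x\,\bigl(4x^3+(x+b)^2\bigr)\ne0\bigr\}.
\]
At $x=-b$ this polynomial equals $4b^4\neq0$. So $x=-b$ is a holomorphic section,
and it is not flat. Near the cone point $b=\infty$, the rescaled coordinate
$b^{-2/3}x$ shows that this section runs into the puncture $x=\infty$.
\end{example}

\section{Upper bound for the number of holomorphic sections}\label{bound}

\begin{theorem}\label{main}
Let $(M,\pi,B)$ be a Veech holomorphic family of Riemann surfaces of type $(g,n)$
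over a base of type $(p,k)$. The number of holomorphic sections which extend over
the cone points is at most
\[
71\,(3g-3+n)(2p-2+k).
\]
In the cases of Proposition \ref{auto}, this bounds the number of all holomorphic
sections.
\end{theorem}

\begin{remark}
Since $2g-2\le\xi$ and $64\pi>201$, the number \eqref{old} is greater than
$200\,\xi\,(2p-2+k)$.
\end{remark}

We first count the fixed points of a map $h\in\Aff$ with hyperbolic derivative.
After composing the charts of $u$ with a linear map, we may assume that
\[
D(h)=\pm\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad\lambda>1 .
\]
A \emph{rectangle} will mean an open Euclidean rectangle embedded in $X-C$, with
horizontal and vertical sides. Markov partitions are known to give a bound linear
in $\lambda$; see \cite{AFT25}. The next two lemmas give explicit constants without
the Markov property. The decomposition in the first is the standard one underlying
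Veech's zippered rectangles \cite{Vee82}.

\begin{lemma}\label{cut}
The fixed points of $h$ in $X-C$ are covered by at most $2\xi+1$ rectangles.
\end{lemma}

\begin{proof}
There are finitely many vertical saddle connections, and $h$ permutes them while
dividing their lengths by $\lambda$. So there are none, and likewise there are no
horizontal ones. Thus Theorem \ref{dense} applies to both directions. Moreover, no
fixed point in $X-C$ lies on a horizontal or vertical separatrix. Indeed, $h$ would
preserve that separatrix and multiply distances from its origin by $\lambda^{\pm1}$.

Take a short horizontal segment issuing from a point of $C$, and a vertical
separatrix. Let $I$ be the initial part of the segment which ends where the
separatrix first hits it. Now draw each of the $m$ vertical separatrices until
it first hits the interior of $I$; the chosen one passes through the end of $I$
on its way. Cut $X$ along $I$ and these $m$ segments. The cuts contain no fixed
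point outside $C$.

The pieces are flat, and their boundaries are geodesic except for right-angled
corners. There are two corners at each end of $I$ and two at the foot of each
vertical segment, so $2m+4$ in all. By the Gauss--Bonnet formula, a piece is either
a rectangle or a cylinder without corners. A cylinder would contain closed
horizontal or vertical trajectories, contrary to Theorem \ref{dense}. Hence the
pieces are $(2m+4)/4$ rectangles, and this number is at most $2\xi+1$ by \eqref{count}.
\end{proof}

\begin{lemma}\label{pack}
A rectangle $R$ contains at most $2\lambda+4$ fixed points of $h$.
\end{lemma}

\begin{proof}
Identify $R$ with a rectangle in the plane, of width $W$ and height $H$. For a
fixed point $z\in R$, let $L_z$ be the affine map of the plane which agrees with
$h$ near $z$. Its only fixed point is $z$. Set
\[
V_z=R\cap L_z(R).
\]
The maps $h^{-1}$ and $L_z^{-1}$ are locally affine maps from the convex set $V_z$
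to $X-C$. They agree near $z$, so they agree on $V_z$. Consequently, if $V_z$ meets
$V_{z'}$, then $L_z=L_{z'}$ and $z=z'$. Thus the rectangles $V_z$ are pairwise disjoint.

Now $L_z(R)$ has width $\lambda W>W$ and height $H/\lambda$. So $V_z$ reaches a
vertical side of $R$. If it also reaches a horizontal side, it occupies a corner
of $R$, and this happens for at most four points $z$. Otherwise $V_z$ has height
exactly $H/\lambda$. At most $\lambda$ disjoint rectangles of that height fit along
each of the two vertical sides.
\end{proof}

It remains to find a hyperbolic element of small trace. The area argument below is
a crude form of \cite[Theorem 7.13]{Shi14a}. Multiplying by a parabolic element is
a familiar device in systole estimates \cite{AR00,LL13}.

\begin{lemma}\label{trace}
A Fuchsian group $\Gamma$ of finite coarea $A$ with a parabolic element contains
a hyperbolic element whose trace is less than $A+3$ in absolute value.
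\end{lemma}

\begin{proof}
Use the usual M\"obius action, and conjugate $\Gamma$ so that the stabilizer of
$\infty$ is generated by $T:t\mapsto t+1$. Any element
$\gamma=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $\Gamma$
outside $\langle T\rangle$ has $c\ne0$ and satisfies
${\rm Im}\,\gamma(t)\le1/(c^2\,{\rm Im}\,t)$. If $|c|\ge A+1$ for all such $\gamma$,
then the region
\[
\{\,0\le{\rm Re}\,t<1,\ {\rm Im}\,t>1/(A+1)\,\}
\]
injects into $\HH/\Gamma$. This is impossible, since its area is $A+1$. So some
$\gamma$ has $0<|c|<A+1$. The trace of $T^j\gamma$ is $a+d+jc$, and it lies in
$(2,2+|c|]$ for a suitable integer $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{rigid}, a section which extends over the cone points is a constant
map $\sigma$. By \eqref{equiv}, its value is fixed by the whole group
$\chi(\pi_1(B))$. This group maps onto $\Gamma$. By Lemma \ref{trace} and
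\eqref{area}, it contains a map $h$ with hyperbolic derivative and
$\lambda<2\pi(2p-2+k)+3$. So the number of sections in question is at most the
number of fixed points of $h$ in $X$. By Lemmas \ref{cut} and \ref{pack} and by
\eqref{count}, this is at most
\[
(2\xi+1)(2\lambda+4)+2\xi<3\xi(2\lambda+5)<3\xi\bigl(4\pi(2p-2+k)+11\bigr).
\]
Since $2p-2+k\ge1$ and $3(4\pi+11)<71$, the theorem follows.
\end{proof}

\end{document}
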